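# Relaxation spectrum and metastable states of hierarchical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random walk on Dyson's hierarchical network loses ergodicity in the limit of infinite size, and it has been argued that this mirrors the metastable states of the ferromagnet living on the same network. Here we prove a quantitative form of this correspondence, for the whole spectrum of the Glauber dynamics and at every fixed temperature. Let $\varepsilon_0\le\varepsilon_1\le\dots$ be the values of $\|\mathbf Ls\|_\infty$ over the $2^N$ sign patterns $s$, where $\mathbf L$ is the graph Laplacian. We show that the logarithm of the $j$-th relaxation time is $2\beta m^2\Phi(\varepsilon_j)$, uniformly in $j$, up to an arbitrarily small relative error and an additive $O(\log N)$. Here $m$ is the magnetization and $\Phi$ is an explicit function. Lastly, we take the limit of infinite size at fixed time $t$. Throughout the ordered phase, the complexity of the states with large lifetime $t$ is the entropy of the patterns that are almost stationary for the walk, and it decays as $(\log t)^{-1/(2-2\sigma)}$, where $\sigma$ rules the decay of the couplings.

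## I. Introduction

In a mean-field ferromagnet the metastable states are the local minima of a free energy depending on a few order parameters. Beyond mean field this description fails: states decay by nucleation, and their number depends on the time scale of observation. A definition that still applies identifies the states of lifetime $t$ with the eigenvalues of the dynamics below $1/t$ [1,2]. To use it, one has to control a number of eigenvalues that grows exponentially with the volume.

Dyson's hierarchical ferromagnet [3] is a natural model for this problem. Agliari, Barra, Galluzzi, Guerra, Tantari and Tavani found that it sustains mixed states, in which different blocks have opposite magnetizations [4]. In [5] they studied the underlying weighted graph as a Markov chain on $N$ states, showed that its spectral gap closes, and argued that this mirrors the metastability of the spins. The spectrum of that chain was later computed exactly [6]. Neither [5] nor [6] derives the relaxation times of the spin dynamics, which has $2^N$ states.

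As for the latter, Monthus and Garel obtained the largest relaxation time near zero temperature by real-space renormalization, and an approximate scheme for finite temperature followed [7]. Den Hollander and Jovanovski gave a rigorous analysis of the passage between the two uniform states in a field, as $\beta\to\infty$ on a fixed graph [8]. The general theory of low-lying Glauber eigenvalues in [9] concerns the same limit. Bauerschmidt and Bodineau bounded the spectral gap of other hierarchical spin models near criticality [10].

In this work the temperature is fixed and arbitrary, the size grows, and we locate all the eigenvalues of the spin dynamics in terms of the Markov chain of [5]. To our knowledge, neither this spectrum nor the number of states with a given lifetime was known, at any positive temperature.

In the following we first define the model (Sec. II), then we derive the relevant properties of the graph and state the results (Sec. III). Next, we construct the metastable states (Sec. IV), show that there are no others (Sec. V) and count them (Sec. VI). Section VII contains conclusions and outlooks, and two appendices supply the auxiliary estimates.

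## II. Definition of the model and related dynamics

Let $V=\{1,\dots,N\}$, with $N=2^K$ and $K\ge1$. An *$l$-block* is one of the $2^{K-l}$ consecutive intervals of length $2^l$ that partition $V$. The distance $d_{ij}$ is the smallest $l$ such that $i$ and $j$ share an $l$-block. For $\sigma\in(1/2,1]$ the couplings are $J_{ij}=J(d_{ij})$, where $J(d)=\sum_{l=d}^K4^{-\sigma l}$. For spins $S_i=\pm1$ we write $M_B=\sum_{i\in B}S_i$ and $u_B=M_B/|B|$. The Hamiltonian is

$$H(S)=-\sum_{i<j}J_{ij}S_iS_j=-\frac12\sum_{l=1}^K4^{-\sigma l}\sum_{l\text{-blocks }B}M_B^2+\text{const}.\tag{1}$$

We set $q=2^{1-2\sigma}<1$ and $\theta=2-2\sigma$, so that $2^lq^l=2^{l\theta}$.

Let $\pi=\pi_K\propto e^{-\beta H}$ be the Gibbs measure, with averages written $\pi[\cdot]$. Define $m\ge0$ by $m^2=\limsup_K\pi_K[u_V^2]$. By *ordered phase* we mean $\sigma<1$ and $m>0$. For $\sigma<1$ this holds at all temperatures below a positive critical one [3], and $m$ is then the spontaneous magnetization (Appendix A).

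Let $P_Xf$ be the conditional expectation of $f$ given the spins outside $X$. The Glauber dynamics refreshes each spin at rate one. Its semigroup is $e^{-t\mathcal L}$, with

$$\mathcal L=\sum_i(1-P_i),\qquad \mathcal E(f)=\pi[f\mathcal Lf]=\sum_i\pi[(f-P_if)^2].\tag{2}$$

The eigenvalues of $\mathcal L$ are $0=\gamma_0<\gamma_1\le\dots\le\gamma_{2^N-1}\le N$.

Positive constants $c,C$ depend only on $\beta$ and $\sigma$, while $c',C'$ may also depend on an accuracy $\delta\in(0,1)$. Their values may change from line to line, but they never depend on $K$.

## III. Slow modes in the hierarchical ferromagnet

### A. The Hierarchical Ferromagnet as a Markov chain: leaks and barriers

The chain of [5] has transition matrix $\mathbf W=\mathbf J/w$, where $w=\sum_{j\ne i}J_{ij}$. If $\Pi_l$ denotes averaging over $l$-blocks, the Laplacian $\mathbf L=w(1-\mathbf W)$ reads

$$\mathbf L=\sum_{l=1}^Kq^l(1-\Pi_l).\tag{3}$$

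The Haar vector of an $l$-block equals $+1$ on one half of the block, $-1$ on the other, and $0$ elsewhere. By (3) it is an eigenvector with eigenvalue $\mu_l=\sum_{p=l}^Kq^p\le q^l/(1-q)$, as found in [6]. We put $\mu_0=\infty$ and $\mu_{K+1}=J(K+1)=0$. For a node $i$ in an $l$-block $Y$,

$$\sum_{j\notin Y}J_{ij}=\mu_{l+1}-2^lJ(l+1)\le\mu_{l+1}.\tag{4}$$

We define the *leak* of a pattern $s\in\{\pm1\}^V$ as

$$\varepsilon(s)=\|\mathbf Ls\|_\infty=2\max_i\sum_{j:\,s_j\ne s_i}J_{ij}.\tag{5}$$

Thus $\varepsilon(s)/(2w)$ is the largest probability that one step of the walk passes from one sign to the other. We list the $2^N$ leaks as $0=\varepsilon_0=\varepsilon_1<\varepsilon_2\le\dots$, and let $n(x)$ be the number of patterns with leak at most $x$.

Suppose that $s$ is not constant on an $l$-block $Y$. On a smallest sub-block where it is not constant, of level $p\le l$, it agrees with a Haar vector $\chi$. Then $\langle\chi,\mathbf Ls\rangle=\mu_p2^p$, whence

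$$\max_{i\in Y}|(\mathbf Ls)_i|\ge\mu_l.\tag{6}$$

For $x\ge0$, define the level $k=k(x)$ by $\mu_{k+1}\le x<\mu_k$. The Laplacian has $D(x)=2^{K-k}$ eigenvalues in $[0,x]$. By (6), patterns with leak at most $x$ are constant on $k$-blocks. Conversely, for $k<K$, adding the Haar vectors of all $(k+1)$-blocks with arbitrary signs gives a pattern with leak $\mu_{k+1}$. Therefore

$$2^{D(x)/2}\le n(x)\le2^{D(x)}.\tag{7}$$

Next, let $\psi$ be the $1$-periodic function equal to $t(1-t)$ on $[0,1]$. It is even and $1$-Lipschitz. It is also subadditive: for $t,t'\in[0,1]$, the difference $\psi(t)+\psi(t')-\psi(t+t')$ equals $2tt'$ or $2(1-t)(1-t')$. If $X$ consists of the first $y$ nodes of a block, summing level by level shows that the links leaving $X$ have total weight

$$\phi(y)=\sum_{l=1}^K2^{l\theta}\psi(y/2^l).\tag{8}$$

We use this formula for real $y$ as well. If $s$ is constant on that block, then $|\mathbf Ls|$ takes a single value $x'$ there. Writing $s^X$ for $s$ reversed on $X$, we get

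$$H(s^X)-H(s)=2\sum_{i\in X,\,j\notin X}J_{ij}s_is_j=2[\phi(y)-x'y].\tag{9}$$

Reversal from left to right is the path used in [7,8] for the uniform state. For a general pattern it suggests the barrier

$$\Phi(x)=\max_{0\le y\le N}[\phi(y)-xy],\qquad\Gamma(x)=2\beta m^2\Phi(x).\tag{10}$$

We need two estimates, both for $\sigma<1$. The $l$-th term of (8) is $q^l$-Lipschitz and at most $2^{l\theta}/4$. Splitting the sum at $2^l\approx|y-y'|$ gives

$$|\phi(y)-\phi(y')|\le C|y-y'|^\theta.\tag{11}$$

Moreover, when $k=k(x)$ exceeds a constant, (10) has a maximizer $y^*$ with

$$c2^k\le y^*\le2^{k-1},\qquad c2^{k\theta}\le\Phi(x)\le C2^{k\theta}.\tag{12}$$

To see this, note that the terms $l\le k$ of (8) are even and $2^k$-periodic. The others have total slope at most $\mu_{k+1}\le x$. Replacing $y$ by its distance from $2^k\mathbb Z$ therefore does not decrease $\phi(y)-xy$, which with (11) gives both upper bounds. Now take $y=2^{k-k_1}$, where $q^{k_1}/(1-q)\le1/8$. Then $\phi(y)\ge y^\theta/4$ and $xy\le y^\theta/8$, which bounds $\Phi$ from below. Finally, $\Phi(x)\le\phi(y^*)\le C(y^*)^\theta$ bounds $y^*$ from below.

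### B. The relaxation spectrum of the Hierarchical Ferromagnet

The leaks determine the spectrum of the spin dynamics, one eigenvalue for each pattern.

**Theorem 1.** *Let $\sigma\in(1/2,1]$, $\beta>0$ and $\delta\in(0,1)$. There is $C'$ such that, for all $K$ and all $1\le j<2^N$,*

$$\Big|\log\frac1{\gamma_j}-\Gamma(\varepsilon_j)\Big|\le\delta\,\Gamma(\varepsilon_j)+C'\log N.\tag{13}$$

The term $\log N$ cannot be dropped, since the mean eigenvalue of $\mathcal L$ is $N/2$. For times that stay fixed as $N\to\infty$, we count states through $\operatorname{Tr}e^{-t\mathcal L}$, following Biroli and Kurchan [2].

**Theorem 2.** *In the ordered phase, for each $\delta\in(0,1)$ there is $k_0$ such that, whenever $k_0\le k(x)\le K/2$,*

$$\begin{aligned}\log\operatorname{Tr}e^{-t\mathcal L}&\ge(1-\delta)\log n(x)&&\text{if } 0\le t\le e^{(1-\delta)\Gamma(x)},\\ \log\operatorname{Tr}e^{-t\mathcal L}&\le(1+\delta)\log n(x)&&\text{if } t\ge e^{(1+\delta)\Gamma(x)}.\end{aligned}\tag{14}$$

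By (7), the number of metastable states is thus exponential in the number of slow modes of the walk. In particular, (7), (12) and (14) give the complexity: for each large $t$ and all sufficiently large $K$,

$$c\,(\log t)^{-1/(2-2\sigma)}\le\frac1N\log\operatorname{Tr}e^{-t\mathcal L}\le C\,(\log t)^{-1/(2-2\sigma)}.\tag{15}$$

In the ordered phase with $4^\sigma>3$, that is $q<2/3$, the count becomes exact. By (4), a pattern constant on $k$-blocks has leak at most $x_k=2\mu_{k+1}-2^{k+1}J(k+1)$. Every other pattern has leak at least $\mu_k$, and

$$\mu_k-x_k=q^k\Big[1-\sum_{i=1}^{K-k}q^i(1-2^{1-i})\Big]\ge q^k\frac{2-3q}{(2-q)(1-q)}.$$

Using the maximizer for $\mu_k$ in (10) gives $\Phi(x_k)-\Phi(\mu_k)\ge c2^{k\theta}$. Theorem 1 then shows that, for every $k\le K$ with $2^{k\theta}\ge C\log N$, the lowest $2^{N/2^k}$ eigenvalues are separated from all the others by a factor at least $\exp(c2^{k\theta})$.

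### C. The Hierarchical Ferromagnet with noise: coarse graining

We first compare single-spin updates with block updates, by the standard canonical-path argument [11]. If $\nu$ is the law of a block $B$ given the other spins, then

$$\operatorname{Var}_\nu f\le C|B|\exp\Big(4\beta\max_{0\le y\le|B|}\phi(y)\Big)\sum_{i\in B}\nu[(f-P_if)^2].\tag{16}$$

Indeed, given $S$ and $S'$, exchange their first $i$ spins to obtain $Z_i$ and $Z_i'$. This is a bijection of pairs, and $\nu(S)\nu(S')\le e^{4\beta\phi(i)}\nu(Z_i)\nu(Z_i')$. Write $f(S)-f(S')$ as the sum of the increments $f(Z_{i-1})-f(Z_i)$ and apply the Cauchy–Schwarz inequality. Since $w\le C$, single-spin conditional probabilities are bounded below, and (16) follows.

From here to the end of Sec. V we work in the ordered phase. Given $\delta$, we first choose a large integer $r$ and then a large $k_0$. For $k=k(x)\ge k_0$ we set

$$a=k-r,\qquad\ell=2^a,\qquad\eta=4^{-r}m.$$

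By (12), $\ell^\theta\le C2^{-r\theta}\Gamma(x)$. An error $C\ell^\theta$ is therefore an arbitrarily small fraction of $\Gamma(x)$.

We call the $a$-blocks *cells*. Given the other spins, a cell $B\ni i$ with magnetization $u$ has law

$$\nu_{g,h}\propto\pi_a\,e^{\ell^\theta(gu^2+hu)},\qquad g=\tfrac\beta2\ell^{2\sigma}J(a+1),\qquad h=\beta q^{-a}\sum_{j\notin B}J_{ij}S_j.\tag{17}$$

Here $0\le g\le C$ and $|h|\le C$. Appendix A shows that, uniformly in this range and for large $a$,

$$\pi_a(|u|>m+\eta/2)\le e^{-c'\ell},\tag{18}$$

$$\nu_{g,h}\big(\,\big||u|-m\big|>\eta\big)\le e^{-c'\ell^\theta},\tag{19}$$

$$\operatorname{Var}_{\nu_{g,h}}\big(u\ \big|\ |u-m|\le\eta\big)=o(\ell^{-\theta})\quad\text{if }h\ge h_1,\tag{20}$$

where $h_1>0$ is any fixed number.

A cell is *pure* if $\big||u_B|-m\big|\le\eta$. For a pattern $s$ that is constant on cells, $G_s$ is the event that $|u_B-ms_B|\le\eta$ for every cell $B$ in the region considered.

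## IV. Construction of the metastable states

In this section we prove that, for $k(x)\ge k_0$,

$$\gamma_{n(x)-1}\le Ne^{-(1-\delta)\Gamma(x)}.\tag{21}$$

We do so by surrounding each pattern of small leak with a well that is hard to leave.

Fix $s$ with $\varepsilon(s)\le x$; it is constant on $k$-blocks. Regard the cell magnetizations as a vector $u\in\mathbb R^V$, constant on cells. Put $m_+=m+\eta$ and define $v$ by $u_i=m_+s_i(1-2v_i)$. Thus $v_i$ measures the reversed fraction of the cell of $i$. Call *windows* the blocks of level $\min(k+r,K)$. The well is

$$\Omega_s=\Big\{S:\ 0\le v_i\le1\text{ for all }i,\quad\sum_{i\in\Lambda}v_i\le y^*-\ell\text{ for every window }\Lambda\Big\}.$$

On $G_s$ we have $0\le v_i\le4^{-r}$, so each window sum is at most $\ell$. By (12), $y^*\ge2\ell$ for large $r$, and hence $G_s\subset\Omega_s$.

Different wells are disjoint, and no single flip connects them. Indeed, two different patterns are opposite on some $k$-block. For a given configuration, their two sums of $v$ over that block add up to $2^k$. Each well requires its own sum to be at most $2^{k-1}-\ell$, while a flip changes a sum by only $1/m_+\le\ell$.

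Now fix a window $\Lambda$ and freeze the outside spins, consistently with $\Omega_s$. The spins in $\Lambda$ then have the law of at most $4^r$ independent copies of $\pi_a$, tilted by $e^{-\beta U(u)}$, where

$$U(u)=-\tfrac12\langle u,\mathbf Au\rangle,\qquad\mathbf A=\sum_{l>a}q^l\Pi_l.$$

The matrix $\mathbf A$ has nonnegative entries and row sums $\mu_{a+1}$. By (3), $s_i(\mathbf As)_i\ge\mu_{a+1}-x$.

Split $v=v'+v''$ into its parts inside and outside $\Lambda$, and let $z=\sum_iv_i'$. Let $\Delta U$ be $U$ minus its value at $v'=0$. With products of vectors taken entrywise,

$$\Delta U=2m_+^2\big[\langle sv',\mathbf As\rangle-\langle sv',\mathbf A(sv')\rangle-2\langle sv',\mathbf A(sv'')\rangle\big].$$

On $\Omega_s$ this gives $|\Delta U|\le Cq^az$, and also

$$\frac{\Delta U}{2m_+^2}\ge\mu_{a+1}z-\langle v',\mathbf Av'\rangle-xz-2\langle v',\mathbf Av''\rangle.\tag{22}$$

Let $z_Y$ be the sum of $v'$ over $Y$. Subadditivity of $\psi$ yields

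$$\mu_{a+1}z-\langle v',\mathbf Av'\rangle=\sum_{l>a}2^{l\theta}\sum_{l\text{-blocks }Y}\psi(z_Y/2^l)\ge\phi(z)-C\ell^\theta.$$

Only levels above $k+r$ contribute to $\langle v',\mathbf Av''\rangle$, which is thus at most $Cq^r2^{k\theta}$. Using (11) and (12), for large $r$ we obtain

$$\beta\Delta U\ge(1-\delta/2)\Gamma(x)\qquad\text{whenever }y^*-2\ell\le z\le y^*.\tag{23}$$

Let $\partial_\Lambda$ be the set of configurations in $\Omega_s$ that can leave it by one flip in $\Lambda$. On $\partial_\Lambda$, either (23) applies or some cell of $\Lambda$ has $|u_B|>m+\eta/2$. In the second case we use (18) and $|\Delta U|\le C2^r\ell^\theta$.

On the other hand, by (19) with $g=h=0$ and symmetry, the event $G_s$ in $\Lambda$ has untilted probability at least $3^{-4^r}$. On this event $|\Delta U|\le C\ell^\theta$. These bounds are uniform in the frozen spins, so

$$\frac{\pi(\partial_\Lambda)}{\pi(\Omega_s)}\le3^{4^r}e^{C\ell^\theta}\Big[e^{-(1-\delta/2)\Gamma(x)}+4^re^{-c'\ell+C2^r\ell^\theta}\Big]\le e^{-(1-\delta)\Gamma(x)}.$$

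The last step holds for $r$ and then $k_0$ large, because $\theta<1$.

Flip rates are at most one, and therefore

$$\mathcal E(1_{\Omega_s})\le\sum_\Lambda|\Lambda|\,\pi(\partial_\Lambda)\le Ne^{-(1-\delta)\Gamma(x)}\pi(\Omega_s).$$

The $n(x)$ indicators $1_{\Omega_s}$ are orthogonal both in $L^2(\pi)$ and for the form $\mathcal E$. The min–max principle gives (21).

## V. Completeness of the metastable states

We now show that the patterns of small leak account for all the slow modes. We state the estimate locally, so that it also applies in the limit of infinite size.

Let $x>0$ with $k=k(x)\ge k_0$. Let $\Lambda$ be either $V$ or a $2k$-block, and let $\nu$ be its law given arbitrary outside spins. Let $\mathcal K$ be the set of patterns on $\Lambda$ for which every extension $\tilde s$ to $V$ satisfies $\max_{i\in\Lambda}|(\mathbf L\tilde s)_i|<x$. By (6), these patterns are constant on $k$-blocks. Set

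$$Qf=\sum_{s\in\mathcal K}1_{G_s}\,\nu[f\mid G_s].$$

We prove that

$$\nu[(f-Qf)^2]\le e^{(1+\delta)\Gamma(x)}\sum_{i\in\Lambda}\nu[(f-P_if)^2]+|\Lambda|e^{-c'2^{k\theta}}\nu[f^2].\tag{24}$$

The left side splits over three kinds of configurations. We bound each part in terms of $\mathcal B(f)=\sum_B\nu[(f-P_Bf)^2]$, where $B$ runs over the cells of $\Lambda$.

### A. Configurations with an impure cell

The function $P_Bf$ does not depend on the spins in $B$. Using $f^2\le2(f-P_Bf)^2+2(P_Bf)^2$ together with (19), and summing over cells, we find

$$\nu[f^2;\ \text{some cell is impure}]\le2\mathcal B(f)+2|\Lambda|e^{-c'\ell^\theta}\nu[f^2].\tag{25}$$

### B. Patterns with a large leak

Let $s\notin\mathcal K$ be constant on cells. Fix an extension $\tilde s$ with $x'=\max_{i\in\Lambda}|(\mathbf L\tilde s)_i|\ge x$. Let $b\in[a,k]$ be the largest level in this range such that $s$ is constant on all $b$-blocks of $\Lambda$.

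We have $x'\ge\mu_{b+1}$. This follows from (6) if $b<k$, and from $x\ge\mu_{k+1}$ if $b=k$. Also $b<K$, since $x'>0$. Fix a $b$-block $Y\subset\Lambda$ on which $|\mathbf L\tilde s|=x'$. By (4),

$$\phi(2^b)-x'2^b\le-4^bJ(b+1)\le-\ell^\theta/4.\tag{26}$$

In view of (9), reversing $Y$ lowers the energy of $\tilde s$, across a barrier of at most $2\Phi(x)$.

For $S\in G_s$, reverse the cells of $Y$ one at a time from left to right, and call the final configuration $TS$. Suppose the first $y$ nodes have been reversed. Couplings are constant between distinct cells, so the energy change depends only on cell magnetizations. It differs from $2m^2[\phi(y)-x'y]$ by at most

$$4\eta\,\phi(y)+Cyq^{2k}\le m^2\ell^\theta/4.$$

The two terms come from links inside $\Lambda$ and links leaving $\Lambda$, and the inequality holds for $r$ and then $k_0$ large. Hence, for every configuration $Z$ on the path,

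$$\nu(S)\le e^{\Gamma(x)+\beta\ell^\theta}\nu(Z),\qquad\nu(S)\le e^{-\beta m^2\ell^\theta/4}\nu(TS).\tag{27}$$

Let $F$ be the union of these events $G_s$. Each path has at most $2^r$ steps. A given step $Z\to Z^B$ belongs to at most $r+1$ paths, because $Z$, $B$ and $b$ determine $S$. Furthermore, $P_Bf(Z)=P_Bf(Z^B)$ implies

$$\sum_Z\min\{\nu(Z),\nu(Z^B)\}\,[f(Z)-f(Z^B)]^2\le4\nu[(f-P_Bf)^2].$$

The Cauchy–Schwarz inequality and the first bound in (27) now give

$$\sum_{S\in F}\nu(S)[f(S)-f(TS)]^2\le4(r+1)2^re^{\Gamma(x)+\beta\ell^\theta}\mathcal B(f).\tag{28}$$

A configuration has at most $|\Lambda|$ preimages under $T$, one for each choice of $Y$. The second bound in (27) therefore yields

$$\nu[f^2;F]\le8(r+1)2^re^{\Gamma(x)+\beta\ell^\theta}\mathcal B(f)+2|\Lambda|e^{-\beta m^2\ell^\theta/4}\nu[f^2].\tag{29}$$

### C. Relaxation inside a metastable state

Let $s\in\mathcal K$ and $\nu_s=\nu(\cdot\mid G_s)$. All cells in a $k$-block have the same sign. Keeping only the contribution of the nearest cell and using (4), the field (17) on a cell $B$ satisfies

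$$s_Bh_B\ge\beta q^{-a}\big[(m-\eta)\ell J(a+1)-\mu_{k+1}\big]\ge\beta mq/8$$

throughout $G_s$, for large $r$. Hence (20) applies, after a global reversal if $s_B=-1$.

Consider the chain on the magnetizations $u=(u_B)$ that picks one of the $p=|\Lambda|/\ell$ cells uniformly and resamples $u_B$ under $\nu_s$. The conditional law of $u_B$ increases stochastically with $h_B$. By (20), the derivative of its mean with respect to $h_B$ is $o(1)$. Also, (4) gives, for any two states $u$ and $u'$,

$$\sum_B|h_B-h_B'|\le C\sum_B|u_B-u_B'|.$$

For large $k_0$, the monotone coupling thus contracts the expected distance $\sum_B|u_B-u_B'|$ by a factor $1-1/(2p)$ in one step.

By Chen's theorem [12, Theorem 13.1], if couplings from all pairs of states contract a metric by a given factor, every nontrivial eigenvalue is at most that factor in modulus. For $\bar f=\nu_s[f\mid u]$ we get

$$\operatorname{Var}_{\nu_s}\bar f\le2\sum_B\nu_s\big[\operatorname{Var}_{\nu_s}(\bar f\mid u_{B'},\,B'\ne B)\big]\le2\sum_B\nu_s[(f-P_Bf)^2].$$

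The second step uses Jensen's inequality and the fact that $\nu_s[P_Bf\mid u]$ does not depend on $u_B$. This fact holds because the cells are independent given $u$, each with a law determined by its own magnetization.

The same independence and the Efron–Stein inequality bound $\nu_s[(f-\bar f)^2]$ by $\sum_B\nu_s[(f-P_Bf)^2]$. Adding the two bounds and summing over $s$,

$$\sum_{s\in\mathcal K}\nu(G_s)\operatorname{Var}_{\nu_s}f\le3\mathcal B(f).\tag{30}$$

Finally, we add (25), (29) and (30). By (11) and (16), $\mathcal B(f)\le e^{C\ell^\theta}\sum_{i\in\Lambda}\nu[(f-P_if)^2]$. This proves (24).

## VI. Counting the metastable states

### A. Individual eigenvalues

We prove Theorem 1, starting in the ordered phase. Let $k=k(\varepsilon_j)$.

If $k\ge k_0$, the lower bound on $\log(1/\gamma_j)$ is (21) with $x=\varepsilon_j$, since $j\le n(\varepsilon_j)-1$. If $k<k_0$, then $\Gamma(\varepsilon_j)\le C'$, and $\gamma_j\le N$ suffices.

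For the upper bound, take $\Lambda=V$. Let $k_2$ be the least integer $\ge k_0$ with $Ne^{-c'2^{k_2\theta}}\le1/2$, so that $2^{k_2\theta}\le C'\log N$. We may assume $k_2<K$, as this excludes only finitely many sizes.

For $j\ge2$ put $x=\min\{\varepsilon_j,\mu_{k_2+1}\}$. Then $x>0$, $k(x)\ge k_2$, and $Q$ has rank at most $j$. On the kernel of $Q$, (24) reads $\pi[f^2]\le2e^{(1+\delta)\Gamma(x)}\mathcal E(f)$. By the min–max principle,

$$1/\gamma_j\le2e^{(1+\delta)\Gamma(x)}.\tag{31}$$

This is the required bound, because (12) gives $\Gamma(x)\le\Gamma(\varepsilon_j)+C'\log N$.

For $j=1$, take $0<x<\mu_K$, so that $\mathcal K$ consists of the two uniform patterns $\pm$. Let $f$ have zero mean on $G_+$. The bounds (25), (29) and (30) control $\pi[f^2]$ outside $G_-$. On $G_-$ we use the path of Sec. V B with $Y=V$ and $x'=0$. Now $TS=-S$ preserves $\pi$, and (28) holds with $\Gamma(0)$ in place of $\Gamma(x)$. Thus

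$$\pi[f^2;G_-]\le2\pi[f^2;G_+]+8(r+1)2^re^{\Gamma(0)+\beta\ell^\theta}\mathcal B(f).$$

We have imposed only one linear condition on $f$, so (31) holds for $j=1$ with $\Gamma(0)=\Gamma(\varepsilon_1)$.

It remains to leave the ordered phase. For $\sigma=1$ we have $\phi\le K/4$. Then $\Gamma\le C\log N$, and (16) with $B=V$ gives $\gamma_1\ge N^{-C}$. For $\sigma<1$ and $m=0$ we have $\Gamma=0$, and Appendix B gives $\gamma_1\ge N^{-C}$. In both cases (13) follows from $N^{-C}\le\gamma_j\le N$. This completes the proof of Theorem 1.

### B. The complexity

We prove Theorem 2 by applying (21) and (24) with accuracy $\delta/2$. By (7), $\log n(x)\ge cN2^{-k}$. It is therefore enough to have errors $N\cdot o(2^{-k})$ as $k\to\infty$, uniformly in $K$.

For $t\le e^{(1-\delta)\Gamma(x)}$, (21) gives

$$\log\operatorname{Tr}e^{-t\mathcal L}\ge\log n(x)-Ne^{-\delta\Gamma(x)/2},$$

and the first line of (14) follows from (12).

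For the second line, partition $V$ into $2k$-blocks $\Lambda$. Any concatenation of patterns from $\mathcal K$ has leak below $x$, so $|\mathcal K|^{N/4^k}\le n(x)$. The projections $Q$ of different blocks need not commute, so we enlarge them to

$$R_\Lambda f=\sum_{s\in\mathcal K}1_{G_s}\,\pi[f\mid G_s,M_\Lambda,S_{V\setminus\Lambda}].$$

This is an orthogonal projection in $L^2(\pi)$ whose range contains that of $Q$. Once $M_\Lambda$ is given, the spins in $\Lambda$ are independent of the outside. Hence $R_\Lambda$ acts only on the tensor factor of $\Lambda$, through a fixed matrix of rank at most $(4^k+1)|\mathcal K|$. In particular, the $R_\Lambda$ commute.

Averaging (24) over the outside spins and summing over $\Lambda$ gives the operator inequality

$$\sum_\Lambda(1-R_\Lambda)\le e^{(1+\delta/2)\Gamma(x)}\mathcal L+Ne^{-c'2^{k\theta}}.$$

Multiply it by $4^k$. For $t\ge e^{(1+\delta)\Gamma(x)}$ and large $k$, the coefficient of $\mathcal L$ is then at most $t$. By the min–max principle and factorization of the trace,

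$$\operatorname{Tr}e^{-t\mathcal L}\le\exp\big(N4^ke^{-c'2^{k\theta}}\big)\Big[(4^k+1)|\mathcal K|+(2/e)^{4^k}\Big]^{N/4^k}.$$

Consequently,

$$\log\operatorname{Tr}e^{-t\mathcal L}\le\log n(x)+N\big[4^{-k}\log(4^k+2)+4^ke^{-c'2^{k\theta}}\big].$$

The bracket is $o(2^{-k})$, which completes the proof of Theorem 2.

## VII. Conclusions and outlooks

The correspondence proposed in [5] between the random walk and the metastable states holds eigenvalue by eigenvalue. The walk assigns a leak to each sign pattern, and the function $\Phi$ converts it into a barrier. To leading order, the temperature enters all the barriers through the single factor $\beta m^2$. In the ordered phase, $D$ slow modes of the walk support between about $2^{D/2}$ and $2^D$ metastable states, and the complexity stays positive at every finite time, even though the model has no disorder.

Theorem 1 also shows where the correspondence stops. The gap $\mu_K=N^{1-2\sigma}$ of the Laplacian closes for every $\sigma\in(1/2,1]$, whereas the spins have superpolynomial relaxation times exactly in the ordered phase.

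Our estimates are on the exponential scale and do not give prefactors. They also rely on ferromagnetic correlation inequalities, so they do not cover the hierarchical neural network and spin glass of [5].

## Appendix A: Notes about the equilibrium magnetization

Let $\sigma<1$. We use two classical facts about Ising ferromagnets with pair couplings [13]:

- **Griffiths inequalities.** In nonnegative fields, spin correlations increase with couplings and fields, and covariances of spins are nonnegative.
- **GHS inequality.** The magnetization is concave in a uniform field $h\ge0$.

For detailed low-temperature limit theorems, obtained by renormalization methods, see [14]. The argument below is meant to cover the entire ordered phase.

Let $\ell=2^a$ and $\tau=\beta(2\ell)^\theta$, and let $u',u''$ be the magnetizations of the two halves of an $(a+1)$-block. By (1),

$$\pi_{a+1}\propto(\pi_a\otimes\pi_a)\,e^{\tau u^2/2},\qquad u=(u'+u'')/2.\tag{A1}$$

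*Convergence of the order parameter.* We follow Dyson [3], using Gaussian domination [15]. With $\Delta=(u'-u'')/2$ we have $u^2=(u'^2+u''^2)/2-\Delta^2$. The law of $(u',u'')$ is thus proportional to $(\rho\otimes\rho)e^{-\tau\Delta^2/2}$ for some measure $\rho$.

The function $t\mapsto(\rho\otimes\rho)[e^{-\tau(\Delta-t)^2/2}]$ has a nonnegative Fourier transform, so it is largest at $t=0$. Its second derivative there gives $\pi_{a+1}[\Delta^2]\le1/\tau$. By Griffiths' inequality, $\pi_{a+1}[u^2]\ge\pi_a[u^2]-1/\tau$. The errors are summable, so $\pi_a[u^2]\to m^2$ and

$$\pi_a[u^2]\le m^2+\frac{2^{-a\theta}}{\beta(2^\theta-1)}.\tag{A2}$$

In the rest of this appendix $m>0$.

*The upper tail.* Let $p_a(\xi)=\ell^{-1}\log\sum_Se^{-\beta H+\xi M}$ for the system of size $\ell$, omitting the constant in (1). Since $0\le p_{a+1}-p_a\le\beta q^{a+1}/2$, there is a convex limit $p$ with $0\le p-p_a\le Cq^a$. Let $m_*=p'(0^+)$ be the spontaneous magnetization. Chernoff's bound with a small fixed $\xi>0$ gives, for every $\eta>0$ and large $a$,

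$$\pi_a(|u|>m_*+\eta)\le e^{-c_\eta\ell}.\tag{A3}$$

In particular $m_*\ge m$.

*A weak field selects a phase.* Let $m_a(h)$ be the mean of $u$ under $\nu_{0,h}$, and let $\underline m(h)=\liminf_am_a(h)$. This function is concave and nondecreasing on $h>0$. By convexity of the logarithmic moment generating function,

$$m_a(h)\ge\frac{\log\pi_a[e^{h\ell^\theta u}]}{h\ell^\theta}=\frac{p_a(hq^a)-p_a(0)}{hq^a}\ge m_*-\frac Ch.\tag{A4}$$

Since $\pi_a(u\ge m/2)$ stays bounded away from zero, the first inequality also gives $\underline m(h)\ge m/2$.

Fix $h>0$ and consider $\nu_{0,h}$ at level $a+1$. By GHS,

$$\operatorname{Var}u=(2\ell)^{-\theta}m_{a+1}'(h)\le(2\ell)^{-\theta}/h.$$

Covariances are nonnegative, so $\operatorname{Var}u''\le2\operatorname{Var}u$. Thus $u''\ge m/4$ with probability tending to one. On this event, (A1) and Griffiths' inequality show that the conditional mean of $u'$ is at least $m_a(h_0)$, where $h_0=\beta m/16$.

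It follows that $\underline m(h)\ge\underline m(h_0)$ for every $h>0$. So $\underline m$ is constant on $(0,h_0]$ and, being concave and nondecreasing, on all of $(0,\infty)$. Letting $h\to\infty$ in (A4) gives $\underline m\ge m_*$.

*The lower tail.* The bound (A3) survives a tilt of size $e^{O(\ell^\theta)}$. Together with $\underline m\ge m_*$, it shows that $u\to m_*$ in probability under $\nu_{0,h}$. The density of $\nu_{0,h}$ with respect to $\pi_a$ is at most $e^{h\ell^\theta}$, and $h>0$ is arbitrary. Hence $\pi_a(u\ge m_*-\eta/2)\ge e^{-o(\ell^\theta)}$. For $0<\eta<m_*$, (A1) now gives

$$\pi_{a+1}(|u|<m_*-\eta)\le\frac{e^{\tau(m_*-\eta)^2/2}}{\pi_a(u\ge m_*-\eta/2)^2\,e^{\tau(m_*-\eta/2)^2/2}}\le e^{-c_\eta\ell^\theta}.\tag{A5}$$

Thus $|u|\to m_*$ in probability and $m=m_*$. In particular, (A3) proves (18).

*Tilted measures.* Under $\nu_{g,h}$, the law of $|u|$ is reweighted by the increasing function $e^{g\ell^\theta u^2}\cosh(h\ell^\theta|u|)$. This can only reduce the lower tail (A5). It multiplies the upper tail (A3) by at most $e^{C\ell^\theta}$. This proves (19).

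For $h\ge h_1/2$, spin reversal shows that the event $|u+m|\le\eta$ has probability at most $e^{-h_1(m-\eta)\ell^\theta}$. As $\eta$ is arbitrary, $u\to m$ in probability, uniformly in the range considered. By GHS, for $h\ge h_1$,

$$\ell^\theta\operatorname{Var}_{\nu_{g,h}}u=\partial_h\nu_{g,h}[u]\le\frac2h\big(\nu_{g,h}[u]-\nu_{g,h/2}[u]\big)\to0.$$

Conditioning on an event of probability at least $1/2$ at most doubles a variance. This proves (20).

## Appendix B: Notes about the disordered phase

Let $\sigma<1$ and $m=0$. We bound the gap by the Gaussian decomposition method of [10,16].

For $0\le g\le\tau$ and $h\in\mathbb R$, let $\rho_{g,h}\propto(\pi_a\otimes\pi_a)e^{gu^2/2+hu}$. By the GHS and Griffiths inequalities, the variance of $u$ under $\rho_{g,h}$ is at most $\kappa=\pi_{a+1}[u^2]$. By (A2), $\tau\kappa\le1/(2^\theta-1)$. Let $I(g)$ be the supremum over $h$ of the inverse Glauber gap of $\rho_{g,h}$.

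For small $\zeta>0$, the Hubbard–Stratonovich identity gives

$$\rho_{g+\zeta,h}=\int\rho_{g,h+\xi}\,\lambda(\xi)\,d\xi,$$

where the probability density $\lambda$ satisfies $-(\log\lambda)''\ge1/\zeta-\kappa$. The Brascamp–Lieb inequality [17] then states that $\operatorname{Var}_\lambda F\le(1/\zeta-\kappa)^{-1}\lambda[F'^2]$.

Take $F(\xi)=\rho_{g,h+\xi}[f]$. Its derivative is the covariance of $f$ and $u$, so $F'^2\le\kappa\operatorname{Var}_{\rho_{g,h+\xi}}f$. The law of total variance yields

$$\operatorname{Var}_{\rho_{g+\zeta,h}}f\le\frac1{1-\kappa\zeta}\int\operatorname{Var}_{\rho_{g,h+\xi}}(f)\,\lambda(\xi)\,d\xi.$$

Each term of the form (2) is the least mean square distance of $f$ from the functions not depending on $S_i$. It is therefore concave in the measure, and we obtain $I(g+\zeta)\le I(g)/(1-\kappa\zeta)$. Iterating and letting $\zeta\to0$ gives $I(\tau)\le e^{\tau\kappa}I(0)$.

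At $g=0$ the two halves are independent, so $I(0)$ is the corresponding supremum at level $a$. A single spin has gap one. Iterating over the $K$ levels gives $1/\gamma_1\le e^{K/(2^\theta-1)}=N^C$.

## References

[1] B. Gaveau and L. S. Schulman, J. Math. Phys. **39**, 1517 (1998).

[2] G. Biroli and J. Kurchan, *Metastable states in glassy systems*, arXiv:cond-mat/0005499.

[3] F. J. Dyson, Commun. Math. Phys. **12**, 91 (1969).

[4] E. Agliari, A. Barra, A. Galluzzi, F. Guerra, D. Tantari and F. Tavani, *Meta-stable states in the hierarchical Dyson model drive parallel processing in the hierarchical Hopfield network*, arXiv:1407.5176.

[5] E. Agliari, A. Barra, A. Galluzzi, F. Guerra, D. Tantari and F. Tavani, *Topological properties of hierarchical networks*, arXiv:1412.5918.

[6] E. Agliari and F. Tavani, *The exact Laplacian spectrum for the Dyson hierarchical network*, arXiv:1604.05864.

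[7] C. Monthus and T. Garel, *Dynamical barriers in the Dyson hierarchical model via real space renormalization*, arXiv:1212.4361; C. Monthus, arXiv:1601.05643.

[8] F. den Hollander and O. Jovanovski, *Metastability on the hierarchical lattice*, arXiv:1611.04912.

[9] A. Bovier and F. Manzo, *Metastability in Glauber dynamics in the low-temperature limit: beyond exponential asymptotics*, arXiv:cond-mat/0107376.

[10] R. Bauerschmidt and T. Bodineau, *Spectral gap critical exponent for Glauber dynamics of hierarchical spin models*, arXiv:1809.02075.

[11] M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989); N. Berger, C. Kenyon, E. Mossel and Y. Peres, Probab. Theory Relat. Fields **131**, 311 (2005).

[12] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed. (American Mathematical Society, 2017).

[13] R. B. Griffiths, J. Math. Phys. **8**, 478 and 484 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968); R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).

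[14] P. M. Bleher and P. Major, Ann. Probab. **15**, 431 (1987). Bleher's work on the fractal structure of the coexistence region is reviewed in G. Jona-Lasinio, arXiv:cond-mat/0009219.

[15] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[16] R. Bauerschmidt and B. Dagallier, *Log-Sobolev inequality for near critical Ising models*, Commun. Pure Appl. Math. **77** (2024); Y. Chen and R. Eldan, *Localization schemes: a framework for proving mixing bounds for Markov chains*, FOCS 2022.

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
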